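\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,bbm,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spb}{s}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Eventual Domination by Comparison]{Eventual Domination by Comparison with an Eigenvector}
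\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck and Mugnolo proved that, under suitable spectral, smoothing and positivity assumptions, one $C_0$-semigroup on a Banach lattice eventually dominates another one if and only if its generator has the strictly larger spectral bound. We give a short, self-contained proof of this theorem and of its uniform version for self-adjoint semigroups. In the general case, the proof compares orbits with a positive eigenvector. It needs no spectral projections, no duality and no convergence theorem for eventually positive semigroups.

The method also shows that the spectral assumptions on the dominated semigroup are redundant.
\end{abstract}

\maketitle

\section{Introduction}

Comparing the solutions of two linear evolution equations is an old theme in the theory of positive semigroups; see \cite[Section~C-II-4]{Nag86}. An inequality $e^{tA}f \le e^{tB}f$ for $f \ge 0$ may fail at first and yet hold for all large times. Gl\"uck and Mugnolo \cite{GM} called this \emph{eventual domination}. For a large class of pairs of eventually positive semigroups they showed that it is equivalent to the inequality $\spb(B) > \spb(A)$ between the spectral bounds \cite[Theorem~3.1]{GM}, and that in the self-adjoint case the waiting time does not depend on $f$ \cite[Theorem~3.7]{GM}.

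Their proof builds on the theory of eventual positivity developed by Daners, Gl\"uck and Kennedy. It invokes the strong positivity of the leading spectral projection \cite[Theorem~5.1]{DG17}, the description of such projections \cite[Corollary~3.3]{DGKb}, and two convergence theorems \cite[Theorems~5.2 and~8.3]{DGKb}. It then compares the ranks of two limit projections and identifies their dual eigenvectors.

The closest later work that we know is by Arora and Gl\"uck \cite{AG22}. Their sufficient conditions for eventual domination \cite[Theorems~3.1 and~3.4, Proposition~3.2]{AG22} are general and have short proofs. However, they take as a hypothesis that the rescaled dominating semigroup converges, or that it has a lower bound independent of time. To obtain this from the assumptions of \cite{GM}, they refer to the theory just mentioned. Their necessary condition for the domination of resolvents again compares spectral projections. For further spectral consequences of domination, see \cite{Aro25}.

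The purpose of this article is to show that this theory can be bypassed. All we need from Perron--Frobenius theory is that the spectral bound has a positive eigenvector, which we prove in a few lines. Each of the two non-trivial implications then follows by comparing orbits with the eigenvector of $B$. From the literature we use only textbook facts about semigroups, Banach lattices and self-adjoint operators.

The individual tools are not new. The existence of the eigenvector is known from \cite[Theorems~7.6 and~7.7]{DGKa}, and we prove it by a variant of the usual resolvent argument. Bounding one positive eigenvector by the least possible multiple of another is a classical device for positive operators; see \cite{KR48} and \cite[Chapter~2]{Kra64}. The decay of the dominated semigroup in the gauge norm is obtained as in \cite{GM}. In the uniform case we apply the smoothing property on both sides of an operator, as is done in \cite{DG18, AG22} and in the theory of intrinsic ultracontractivity \cite{DS84}. Our contribution is to show that these tools suffice, even though none of the operators $e^{tA}$ and $e^{tB}$ with $t>0$ needs to be positive.

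\subsection*{Organisation of the article}

Section~\ref{sec:example} explains the argument for matrices. Section~\ref{sec:main} contains the complete proofs of both theorems. In Section~\ref{sec:applications}, on which these proofs do not depend, we apply the method to examine which assumptions are needed.

\section{A motivating example} \label{sec:example}

Let $-B$ be the Laplacian of a finite connected graph. For $t > 0$ the matrix $e^{tB}$ has strictly positive entries and fixes the constant vector $\one$. Let $A \neq B$ be a matrix of the same size which generates a positive semigroup.

If $\spb(A) < 0$ and $f > 0$, then $e^{tA}f$ tends to $0$, while the smallest entry of $e^{tB}f$ is strictly positive and non-decreasing for $t>0$. Hence $e^{tA}f \le e^{tB}f$ for large $t$.

Conversely, suppose that $e^{tA} \le e^{tB}$ for large $t$, but that $\spb(A) \ge 0$. A Perron vector $w$ of $A$ then satisfies $w \le e^{tA}w \le e^{tB}w$. As $e^{tB}$ strictly lowers the largest entry of every non-constant vector, $w$ is constant. So the positive matrix $e^{tB} - e^{tA}$ has row sums $0$, and thus vanishes, for large $t$. This contradicts $A \neq B$.

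The limit of $e^{tB}$ plays no role here. Moreover, each step can be arranged to use positivity on only finitely many vectors at a time. This is why the argument survives when the waiting time for positivity depends on the vector.

\section{A short proof of the characterisation} \label{sec:main}

\subsection{Preliminaries}

We fix the notation and collect the facts that we use.

\subsubsection*{Banach lattices}

Let $E$ be a complex Banach lattice \cite{Sch74}. We write $f > 0$ if $f \ge 0$ and $f \neq 0$. For $u > 0$, the principal ideal $E_u$ is the span of the order interval $[0,u]$. It is a Banach space under the gauge norm
\[
	\norm{f}_u = \min\{c \ge 0 : \modulus{f} \le cu\},
\]
and it embeds continuously into $E$. By the closed graph theorem, a bounded operator on $E$ with range in $E_u$ is bounded from $E$ to $E_u$. The vector $u$ is a \emph{quasi-interior point} of $E_+$ if $E_u$ is dense in $E$. For real vectors, $f \gg_u g$ means that $f - g \ge \eps u$ for some $\eps > 0$. An operator is \emph{real} if it maps real vectors to real vectors, and a semigroup is real if all its operators are.

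\subsubsection*{Spectral theory}

Let $A$ generate a $C_0$-semigroup $(e^{tA})_{t \ge 0}$. We write $\Res(\lambda,A) = (\lambda - A)^{-1}$ and $\spb(A) = \sup\{\re\lambda : \lambda \in \sigma(A)\}$. The \emph{peripheral spectrum} consists of the spectral values with real part $\spb(A)$. We need two standard facts.
\begin{enumerate}[(a)]
	\item Let the semigroup be eventually norm continuous, for instance analytic. Then $\sigma(A)$ meets each right half-plane in a bounded set, and $\spb(A)$ equals the growth bound \cite[Theorem~II.4.18 and Corollary~IV.3.11]{EN}. So the peripheral spectrum is non-empty if $\sigma(A)$ is, $\norm{e^{tA}} \to 0$ if $\spb(A) < 0$, and $\Res(\lambda,A)g = \int_0^\infty e^{-\lambda t}e^{tA}g \dx t$ for $\lambda > \spb(A)$.
	\item If $m \ge 1$ and $w = \lim_{\lambda \to \mu} (\lambda-\mu)^m \Res(\lambda,A)g$ exists, then $Aw = \mu w$, and hence $e^{tA}w = e^{t\mu}w$. This follows from $(\lambda - A)\Res(\lambda,A)g = g$ and the closedness of $A$. In particular, poles of the resolvent are eigenvalues.
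\end{enumerate}

\subsubsection*{Eventual positivity}

The phrase \emph{for large $t$} means for all $t$ beyond a time which may depend on the vectors involved. A semigroup on $E$ is \emph{individually eventually positive} if each $f > 0$ satisfies $e^{tA}f \ge 0$ for large $t$. It is \emph{individually eventually strongly positive with respect to $u$} if each $f > 0$ satisfies $e^{tA}f \gg_u 0$ for large $t$; here the constant $\eps$ may depend on $t$. We say that a generator satisfies the \emph{pole condition} if its spectrum is non-empty and each point of its peripheral spectrum is a pole of the resolvent.

\begin{lemma} \label{lem:eigenvector}
	Let $(e^{tA})_{t \ge 0}$ be eventually norm continuous and individually eventually positive, and let $A$ satisfy the pole condition. Then $Aw = \spb(A)w$ for some $w > 0$.
\end{lemma}

\begin{proof}
	We may assume $\spb(A) = 0$. By (a) and (b), $A$ has an eigenvector $z$ with eigenvalue in $i\bbR$. Write $z = \sum_{k=0}^3 i^k z_k$ with $z_k \ge 0$, choose $\tau$ such that $e^{tA}z_k \ge 0$ for all $t \ge \tau$ and all $k$, and set $g = e^{\tau A}\sum_{k} z_k$. Then
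	\[
		\modulus{z} = \lvert e^{(t+\tau)A}z \rvert \le e^{tA}g \quad (t \ge 0),
		\qquad \text{so} \qquad
		\Res(\lambda,A)g \ge \frac{\modulus{z}}{\lambda} \quad (\lambda > 0).
	\]
	Thus $\Res(\lambda,A)g$ is unbounded as $\lambda \downarrow 0$. Hence $0 \in \sigma(A)$, and by the pole condition $\lambda \mapsto \Res(\lambda,A)g$ has a pole of some order $m \ge 1$ at $0$. The vector $w = \lim_{\lambda \downarrow 0} \lambda^m \Res(\lambda,A)g$ is non-zero and positive, and $Aw = 0$ by (b).
\end{proof}

\subsection{Individual eventual domination}

We can now prove \cite[Theorem~3.1]{GM}.

\begin{theorem}[Gl\"uck--Mugnolo] \label{thm:individual}
	Let $(e^{tA})_{t \ge 0}$ and $(e^{tB})_{t \ge 0}$ be distinct real $C_0$-semigroups on a complex Banach lattice $E$, and let $u$ be a quasi-interior point of $E_+$. Suppose the following.
	\begin{itemize}
		\item \emph{Spectrum:} $A$ and $B$ satisfy the pole condition.
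		\item \emph{Smoothing:} The semigroups are analytic, and $e^{t_0A}$ and $e^{t_0B}$ map $E$ into $E_u$ for some $t_0 \ge 0$.
		\item \emph{Positivity:} $(e^{tA})_{t \ge 0}$ is individually eventually positive, and $(e^{tB})_{t \ge 0}$ is individually eventually strongly positive with respect to $u$.
	\end{itemize}
	Then the following are equivalent.
	\begin{enumerate}[\upshape (i)]
		\item Each $f > 0$ satisfies $e^{tB}f \ge e^{tA}f \ge 0$ for large $t$.
		\item Each $f > 0$ satisfies $e^{tB}f \gg_u e^{tA}f \ge 0$ for large $t$.
		\item $\spb(B) > \spb(A)$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Subtracting $\spb(B)$ from both generators, we may assume $\spb(B) = 0$. Write $S_t = e^{tA}$ and $T_t = e^{tB}$. Lemma~\ref{lem:eigenvector} gives a vector $v > 0$ which is fixed by all $T_t$. We have $v = T_{t_0}v \in E_u$, and $v = T_tv \gg_u 0$ for large $t$. So replacing $u$ with $v$ changes neither the assumptions nor the assertions, and we may assume that
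	\begin{equation} \label{eq:fixed}
		T_tu = u \qquad \text{for all } t \ge 0.
	\end{equation}

	``(iii) $\Rightarrow$ (ii)'' Let $f > 0$, and choose $\tau \ge 0$ and $\eps > 0$ with $T_\tau f \ge \eps u$. The orbit of the single vector $T_\tau f - \eps u \ge 0$ is eventually positive, so \eqref{eq:fixed} gives $T_tf \ge \eps u$ for large $t$. On the other hand, $\spb(A) < 0$ implies
	\[
		\norm{S_tf}_u \le \norm{S_{t_0}}_{E \to E_u} \norm{S_{t-t_0}f} \to 0 \qquad \text{as } t \to \infty.
	\]
	Hence $0 \le S_tf \le \frac{\eps}{2}u$ and $T_tf - S_tf \ge \frac{\eps}{2}u$ for large $t$.

	``(ii) $\Rightarrow$ (i)'' This is clear.

	``(i) $\Rightarrow$ (iii)'' Suppose that $\spb(A) \ge 0$. Lemma~\ref{lem:eigenvector} gives $w > 0$ with $S_tw = e^{t\spb(A)}w \ge w$. By smoothing, $w \in E_u$, and we scale $w$ such that $\norm{w}_u = 1$. In particular, $w \le u$. If $u - w > 0$, then for a sufficiently large $t$ and some $\eps \in (0,1)$ we get
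	\[
		w \le S_tw \le T_tw = u - T_t(u-w) \le (1-\eps)u,
	\]
	contrary to $\norm{w}_u = 1$. So $w = u$, and thus $u \le S_tu \le T_tu = u$ for large $t$.

	Now let $0 \le f \le u$. For large $t$, the vectors $(T_t - S_t)f$ and $(T_t - S_t)(u-f)$ are positive by (i), and their sum is $T_tu - S_tu = 0$. Hence $T_tf = S_tf$ for large $t$, and by analyticity for all $t > 0$. As $[0,u]$ spans a dense subspace, the two semigroups coincide, which is a contradiction.
\end{proof}

\begin{remark}
	Apart from the last paragraph, the proof uses only eventual norm continuity in place of analyticity. The assumption $e^{t_0B}E \subseteq E_u$ serves only to place the eigenvector $v$ in $E_u$.
\end{remark}

\subsection{Uniform eventual domination}

We turn to \cite[Theorem~3.7]{GM}. Let $L^2$ be the complex $L^2$-space over a $\sigma$-finite measure space. For $0 \le u \in L^2$ we write $u \otimes u$ for the operator $f \mapsto \langle f,u \rangle u$. Inequalities between operators refer to the lattice order.

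\begin{theorem}[Gl\"uck--Mugnolo] \label{thm:uniform}
	Let $(e^{tA})_{t \ge 0}$ and $(e^{tB})_{t \ge 0}$ be distinct real $C_0$-semigroups on $L^2$, and let $u \in L^2$ be strictly positive almost everywhere. Suppose the following.
	\begin{itemize}
		\item \emph{Self-adjointness:} $A$ and $B$ are self-adjoint.
		\item \emph{Smoothing:} $e^{t_0A}$ and $e^{t_0B}$ map $L^2$ into $(L^2)_u$ for some $t_0 \ge 0$.
		\item \emph{Positivity:} As in Theorem~\ref{thm:individual}.
	\end{itemize}
	Then the following are equivalent.
	\begin{enumerate}[\upshape (i)]
		\item Each $f > 0$ satisfies $e^{tB}f \ge e^{tA}f \ge 0$ for large $t$.
		\item There are $t_1 \ge 0$ and $\delta > 0$ such that $e^{tB} \ge e^{tA} + \delta e^{t\spb(B)}\, u \otimes u$ for all $t \ge t_1$.
		\item $\spb(B) > \spb(A)$.
	\end{enumerate}
\end{theorem}

Our statement differs from that in \cite{GM} in two respects. First, the positivity assumptions there are uniform in $f$, whereas the individual ones suffice here. (Without smoothing, the two notions differ even for self-adjoint semigroups \cite{Dob26}.) Second, assertion (ii) is printed there without the factor $e^{t\spb(B)}$. For $\spb(B) \ge 0$ our inequality implies the printed one. For $\spb(B) < 0$ the printed one cannot hold, since both semigroups tend to $0$ under (iii). The proof in \cite{GM} starts by rescaling to $\spb(B) = 0$, and it yields (ii) as stated above. The same omission in \cite{DG18} is noted in \cite[Section~3]{AG22}.

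\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
	We may assume $\spb(B) = 0$ and, by increasing $t_0$, that $t_0 > 0$. Again write $S_t = e^{tA}$ and $T_t = e^{tB}$. There is $M > 0$ such that both $K = S_{t_0}$ and $K = T_{t_0}$ satisfy
	\begin{equation} \label{eq:two-sided}
		\modulus{Kf} \le M \norm{f} u
		\qquad \text{and} \qquad
		\norm{Kf} \le M \langle \modulus{f}, u \rangle
		\qquad (f \in L^2).
	\end{equation}
	Indeed, the first estimate says that $K \colon L^2 \to (L^2)_u$ is bounded, and the second follows from it since $\norm{Kf} = \sup_{\norm{g} \le 1} \modulus{\langle f, Kg \rangle}$.

	``(i) $\Leftrightarrow$ (iii)'' We check that Theorem~\ref{thm:individual} applies. Self-adjoint semigroups are analytic, so only the pole condition is in question. We use a standard Hilbert--Schmidt estimate. If $e_1,\dots,e_n$ are orthonormal, then $\modulus{\sum_k a_k Ke_k} \le Mu$ for each unit vector $a \in \bbC^n$. Taking the supremum over a countable dense set of such $a$ gives $\sum_k \modulus{Ke_k}^2 \le M^2u^2$ almost everywhere. Thus $\sum_k \norm{Ke_k}^2 \le M^2\norm{u}^2$, so $K$ is Hilbert--Schmidt and hence compact. By the spectral theorem, the non-empty sets $\sigma(A)$ and $\sigma(B)$ therefore consist of isolated points, and these are poles of the respective resolvents.

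	``(ii) $\Rightarrow$ (i)'' This is clear, as $(S_t)_{t \ge 0}$ is individually eventually positive.

	``(iii) $\Rightarrow$ (ii)'' As in \eqref{eq:fixed}, we may assume that $u \in \ker B$ and also that $\norm{u} = 1$; this affects only the constants $M$ and $\delta$. Let $w \in \ker B$ be real and non-zero. By smoothing, we can scale $w$ such that $\norm{w}_u = 1$. If $w \neq \pm u$, then the fixed vectors $u \pm w > 0$ satisfy $u \pm w \gg_u 0$, which gives the contradiction $\norm{w}_u < 1$. Since the semigroup is real, it follows that $\ker B = \bbC u$.

	So $P = u \otimes u$ is the orthogonal projection onto $\ker B$. As $0$ is isolated in $\sigma(B)$ and $\spb(A) < 0$, we have $\norm{T_r - P} + \norm{S_r} \to 0$ as $r \to \infty$. For $t = r + 2t_0$,
	\[
		T_t - P = T_{t_0}(T_r - P)T_{t_0}
		\qquad \text{and} \qquad
		S_t = S_{t_0}S_rS_{t_0}.
	\]
	We apply the two estimates in \eqref{eq:two-sided} to the outer factors and obtain
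	\[
		\modulus{T_tf - Pf} + \modulus{S_tf} \le M^2 \big( \norm{T_r - P} + \norm{S_r} \big) Pf
		\qquad (f \ge 0).
	\]
	Hence $T_t - S_t \ge \frac12 P$ as soon as the factor in front of $Pf$ is at most $\frac12$.
\end{proof}

\section{Applications to the assumptions} \label{sec:applications}

Throughout this section, (i)--(iii) are the assertions of Theorem~\ref{thm:individual}. We keep the notation $S_t$, $T_t$ and the normalisation $\spb(B) = 0$.

\subsection{The spectrum of the dominated semigroup}

The eigenvector of $A$ can be replaced with the orbit of $u$, at the cost of a few more lines.

\begin{prop}
	Theorem~\ref{thm:individual} holds without the pole condition on $A$.
\end{prop}

\begin{proof}
	Only ``(i) $\Rightarrow$ (iii)'' used this condition. Assume (i) and \eqref{eq:fixed}, so that $0 \le S_tu \le u$ for large $t$. By the last paragraph of the proof of Theorem~\ref{thm:individual}, we cannot have $S_tu = u$ for all large $t$. Choose $r$ with $S_ru \ge 0$ and $u - S_ru > 0$. For large $t$,
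	\[
		S_{t+r}u \le T_tS_ru = u - T_t(u - S_ru),
	\]
	so $S_\tau u \le qu$ for some $\tau > 0$ and $q \in (0,1)$. Eventual positivity, applied to $u$ and to $qu - S_\tau u$, gives $0 \le S_{t+\tau}u \le qS_tu$ for large $t$. Hence $\norm{S_tu} = O(q^{t/\tau})$.

	If $0 \le f \le u$, then $0 \le S_tf \le S_tu$ for large $t$. So $\norm{S_tf} = O(q^{t/\tau})$ for each $f \in E_u$, and by smoothing for each $f \in E$. The uniform boundedness principle yields $\norm{S_t} = O(q^{t/\tau})$, and thus $\spb(A) < 0$.
\end{proof}

\subsection{The smoothing assumption}

It is observed in \cite[Remark~3.3]{GM} that ``(i) $\Rightarrow$ (iii)'' does not need $e^{t_0A}$ and $e^{t_0B}$ to map into $E_u$. We recover this by adapting the familiar argument which tests an inequality against a strictly positive eigenfunctional; compare \cite[Section~2]{AD22}.

\begin{prop}
	In Theorem~\ref{thm:individual}, {\upshape (i)} implies {\upshape (iii)} even if the two inclusions in $E_u$ are not assumed.
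\end{prop}

\begin{proof}
	By Lemma~\ref{lem:eigenvector}, $0$ lies in $\sigma(B)$, so it is a pole of some order $m$. Set $C = \lim_{\lambda \downarrow 0} \lambda^m \Res(\lambda,B) \neq 0$. Then $CT_t = T_tC = C$ by (b). If $f \ge 0$ and $\tau$ is large, then $Cf = CT_\tau f \ge 0$ by the Laplace representation in (a). So $C$ is positive, and $Cu > 0$ because $u$ is quasi-interior. For $f > 0$ we can choose $t$ and $\eps > 0$ with $T_tf \ge \eps u$, and so $Cf = CT_tf \ge \eps Cu > 0$.

	Now assume (i) and $\spb(A) \ge 0$. The eigenvector $w > 0$ of $A$ satisfies $w \le S_tw \le T_tw$ for large $t$. Since $C(T_tw - w) = 0$, both inequalities are equalities. In particular $w \gg_u 0$, so $w$ is quasi-interior. The last paragraph of the proof of Theorem~\ref{thm:individual}, with $w$ in place of $u$, gives a contradiction.
\end{proof}

\subsection{Analyticity}

The same remark in \cite{GM} asks whether eventual norm continuity is enough for ``(i) $\Rightarrow$ (iii)''. It is not, because two such semigroups can be distinct and still agree for large times.

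\begin{example}
	Let $E = L^2(0,1)$, $u = \one$ and $P = \one \otimes \one$. Choose a unitary operator $U \colon \ker P \to L^2(0,1)$ which maps the real functions onto the real functions. Let $(L_t)_{t \ge 0}$ be the left shift semigroup on $L^2(0,1)$, which vanishes precisely for $t \ge 1$, and set
	\[
		T_t = P + U^{-1}L_tU(\id - P), \qquad S_t = T_{2t}.
	\]
	These real $C_0$-semigroups are distinct, as $S_{1/2} = P \neq T_{1/2}$. For $t \ge 1$ both are equal to $P$. So they are eventually norm continuous, they map into $E_u$ at time $1$, and they satisfy the positivity assumptions and (i). Their restrictions to $\ker P$ are nilpotent, so both generators have spectrum $\{0\}$, with $0$ a simple pole. Thus all assumptions of Theorem~\ref{thm:individual} except analyticity hold, but (iii) fails.
\end{example}

\end{document}
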